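\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}

\title{The isomorphism type of the space of conormal distributions}
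\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold and $L$ a nonempty closed submanifold of positive codimension. We determine the LF-space $I=I(M,L)$ of conormal distributions up to isomorphism. It is an explicit K\"othe space of double sequences, the same for all $(M,L)$, and one isomorphism identifies every step of the Sobolev and symbol order filtrations. The same holds for the Lagrangian distributions of any nonempty closed conic Lagrangian submanifold. In particular, $I$ has an unconditional basis of smooth functions. For the distributions with iterated regularity under an arbitrary countable family of real vector fields, we show that $I$ is an acyclic nuclear Montel space, that its strong dual $I'$ is nuclear and ultrabornological, and that $I\cap I'=C^\infty(M)$. Finally, in every codimension, we identify the terms of the conormal sequence $0\to K\to I\to J\to0$ and of its transpose, and prove that both sequences are exact and that neither splits.
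\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conormal distributions at a submanifold $L$ of a manifold $M$ include the kernels of pseudodifferential operators, and they are the basic example of Lagrangian distributions \cite[Section~18.2]{H3}, \cite[Section~25.1]{H4}, \cite{Melrose}. The locally convex space $I=I(M,L)$ that they form was studied by \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL}, for use in a trace formula \cite{AKL2}. For closed $M$, their main results are the following. The space $I$ is a barreled, ultrabornological, webbed, acyclic Montel LF-space. Its strong dual $I'$ is a complete Montel space and a projective limit of bornological barreled spaces. If $L$ has codimension one, both spaces fit into short exact sequences, and $I\cap I'=C^\infty(M)$. We know of no later improvement of these results. The purpose of this paper is to determine $I$ up to isomorphism.

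Let $M$ be closed, of dimension $n$, and let $L$ be nonempty, closed and of positive codimension. Then $I$ is the union of the Fr\'echet spaces $I^{(s)}$ of distributions that remain in $H^s(M)$ under repeated differentiation by vector fields tangent to $L$. It is also the union of the Fr\'echet spaces $I^m$ given by symbols of order $m$. For $s\in\R$ and $1\le q\le\infty$, consider the spaces of complex arrays $c=(c_{jk})_{j,k\in\N_0}$,
\begin{equation}\label{e:X}
X^s_q=\Big\{\,c\ \Big|\ \Big(2^{js}\sup_k(1+k)^N|c_{jk}|\Big)_j\in\ell^q\ \ \forall N\,\Big\}\;,\qquad X=\bigcup_sX^s_q\;.
\end{equation}
The LF-space $X$ does not depend on $q$.

Our main result (Theorem~\ref{t:main}) is that \emph{there is an isomorphism $I(M,L)\cong X$ which restricts to isomorphisms
\[
I^{(s)}(M,L)\cong X^s_2\;,\qquad I^m(M,L)\cong X^{-m-n/4}_\infty\;,
\]
for all $s,m\in\R$ at once.} It holds more generally for the Lagrangian distributional sections of any nonzero vector bundle, associated with any nonempty closed conic Lagrangian submanifold of $T^*M\setminus0$. Thus the topology of $I$, even together with its filtrations, retains no geometric information about $(M,L)$. It follows that $I$ has an unconditional basis shared by $C^\infty(M)$ and by every $I^{(s)}$ (Corollary~\ref{c:basis}). The dual $I'$ is also an explicit sequence space (Corollary~\ref{c:dual}), and there is a version for non-compact $L$ (Corollary~\ref{c:noncompact}).

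The qualitative properties need no submanifold at all. Replace the vector fields tangent to $L$ with any countable family of first order pseudodifferential operators with real principal symbols. No condition on ranks or commutators is imposed, so this covers the vector fields tangent to a divisor with normal crossings, or to a singular foliation. We prove that the resulting space $I$ is acyclic, nuclear and Montel (Theorem~\ref{t:general}), that $I'$ itself is ultrabornological and nuclear (Theorem~\ref{t:dual}), and that $I\cap I'=C^\infty(M)$ (Theorem~\ref{t:cap}). Nuclearity, and the bornological character of $I'$, are not obtained in \cite{AKL} even for hypersurfaces. The isomorphism with $X$ fails in this generality (Remark~\ref{r:sharp}).

Next, let $K\subset I(M,L)$ be the subspace of elements supported in $L$, and let $J$ be the space of conormal functions on $M\setminus L$. The exactness of $0\to K\to I\to J\to0$ and of its transpose is treated in \cite[Sections~7 and~8]{AKL} in codimension one, and an extension to higher codimension is indicated there without proof. We prove exactness in every codimension, identify all the terms, and show that neither sequence ever splits (Theorems~\ref{t:seq} and~\ref{t:dualseq}).

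Sequence space representations of the classical spaces of distribution theory go back to Valdivia \cite{Valdivia} and Vogt \cite{Vogt}. We use Vogt's form of Pe\l czy\'nski's decomposition method \cite{Pel,Vogt}, applied to a whole family of Fr\'echet spaces at once; see \cite{DN} for a recent version for PLS-spaces. The closest classical relative of $X$ is Schwartz's space $\mathcal O_C$. Grothendieck showed that it is complete and nuclear, with ultrabornological dual \cite{Groth}, and Bargetz represented it as a sequence space \cite{Bargetz}. The two spaces are not isomorphic (Corollary~\ref{c:OC}). Interpolation inequalities were used to prove completeness of such LF-spaces in \cite{DV,KO}, and our proof of acyclicity follows that idea. Iterated regularity with respect to modules of operators is a standard tool; see \cite{HMV}. Nuclearity was proved in \cite{DB,Dab} for different spaces, defined by wave front set conditions.

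No result of \cite{AKL} is used in our proofs. One reason is that an intermediate statement in its proof of acyclicity has to be weakened (Remark~\ref{r:AKL}).

\section{Preliminaries}

\subsection{Topological vector spaces}

Coefficients are complex, and duals carry the strong topology. LF-spaces are Hausdorff but need not be strict; they are barreled, ultrabornological and webbed. A short sequence is \emph{exact} if it is algebraically exact and its maps are continuous and open onto their images. Let $Y=\bigcup_kY_k$ be an LF-space. We use the following facts.
\begin{enumerate}[(F1)]
\item $Y$ is \emph{acyclic} if and only if, for every $k$, there is some $k'\ge k$ such that, for all $k''\ge k'$, the spaces $Y_{k'}$ and $Y_{k''}$ induce the same topology on some $0$-neighborhood of $Y_k$. This does not depend on the choice of the steps. It implies that $Y$ is complete and boundedly retractive; in particular, every bounded set is bounded in some step \cite[Theorem~6.1, Proposition~6.4, Corollary~6.5]{Wen}.
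\item If $Z\subset Y$ is a closed subspace and the spectrum $(Y_k/(Z\cap Y_k))$ is acyclic, then the subspace topology of $Z$ is that of the inductive limit $\bigcup_k(Z\cap Y_k)$ \cite[Chapter~6, p.~110]{Wen}.
\item A continuous linear map from a Fr\'echet space to $Y$ is a continuous map to some $Y_k$ \cite[Theorem~24.33]{MV}.
\item The dual of a complete Schwartz space, in particular of a complete nuclear space, is ultrabornological \cite[p.~43]{Schwartz}.
\end{enumerate}
For a continuous semi-norm $p$, let $\widehat Y_p$ be the associated Banach space. Nuclearity means that, for every $p$, the canonical map $\widehat Y_{p_1}\to\widehat Y_p$ is nuclear for some $p_1\ge p$. A nuclear operator between Hilbert spaces remains nuclear when restricted to a map between closed subspaces.

Let $\bs$ be the Fr\'echet space of rapidly decreasing sequences, with the norms $|f|_N=\sup_k(1+k)^N|f_k|$. By Hermite expansions, the Schwartz space $\cS(\R^n)$ is isomorphic to $\bs$. By eigenfunction expansions and Weyl's law, so is the space of smooth sections of any nonzero vector bundle over a nonempty closed manifold of positive dimension.

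\begin{lem}\label{l:local}
Let $O$ be a nonempty manifold of positive dimension. There are a compact $Q\subset O$ and continuous linear maps $a_O:\bs\to C^\infty(O)$ and $b_O:C^\infty(O)\to\bs$ such that $b_Oa_O=1$, the values of $a_O$ are supported in $Q$, and $b_Og$ depends only on $g|_Q$.
\end{lem}

\begin{proof}
Let $d=\dim O$. Take a real $\theta\in\Cc(\R^d)$ with $\sum_{\nu\in\Z^d}\theta(\cdot+\nu)^2=1$, and a chart of $O$ whose image contains $Q=\supp\theta$. Identify $\bs$ with the smooth $\Z^d$-periodic functions, and put $a_Of=\theta f$ and $b_Og=\sum_\nu(\theta g)(\cdot+\nu)$.
\end{proof}

\subsection{Pseudodifferential operators}\label{ss:psdo}

Unless otherwise stated, $M$ is a closed Riemannian manifold of dimension $n\ge1$. Its volume trivializes the density bundle and defines the $L^2$ product $(\cdot,\cdot)$. Let $\Psi^t$ be the Fr\'echet space of scalar pseudodifferential operators of order $t$ and type $(1,0)$ on $M$, and $\Psi^t_{\rm cl}$ the subspace of classical ones. For $A\in\Psi^t$, we write $\WF(A)$ for its microsupport. Put $\Theta=(1+\Delta)^{1/2}$ and $\|u\|_s=\|\Theta^su\|_{L^2}$. By Weyl's law, the inclusion $H^s(M)\subset H^{s-n-1}(M)$ is nuclear.

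The Besov spaces $B^s_{2,q}(M)$ are real interpolation spaces of Sobolev spaces, with $B^s_{2,2}=H^s$. So bounded subsets of $\Psi^t$ are uniformly bounded as maps $B^s_{2,q}\to B^{s-t}_{2,q}$. We fix Friedrichs mollifiers $S_\epsilon$ ($0<\epsilon\le1$). They are smoothing operators, bounded in $\Psi^0$, which converge pointwise to the identity on $C^\infty(M)$ as $\epsilon\downarrow0$.

\subsection{Scales}

By a \emph{scale} we mean a vector space $Y$ which is the union of subspaces $Y^s_q$ ($s\in\R$, $1\le q\le\infty$), each with a Fr\'echet topology, such that $Y^s_q\subset Y^{s'}_{q'}$ continuously for $s'<s$. It carries the inductive limit topology. A \emph{morphism} $Y\to Z$ is a linear map that restricts to continuous maps $Y^s_q\to Z^s_q$ for all $s$ and $q$. We write $Y\simeq Z$ for isomorphic scales, and keep $\cong$ for isomorphic locally convex spaces.

We write $Y\prec Z$ if there are morphisms $Y\to Z\to Y$ whose composition is the identity. Then $Z\simeq Y\oplus Y_1$, where $Y_1$ is the kernel of the second morphism.

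A Fr\'echet space $F$ is regarded as a scale with all steps equal to $F$. It also defines a scale $\ell(F)$, whose step $\ell^s_q(F)$ consists of the sequences $(f_j)_{j\in\N_0}$ in $F$ with $(2^{js}p(f_j))_j\in\ell^q$ for every continuous semi-norm $p$. The scale \eqref{e:X} is $X=\ell(\bs)$. Using the first entry, $\bs\prec X$. Multiplying the $j$th entry by $2^{jr}$, we see that a shift of the index $s$ by a constant $r$ does not change the isomorphism class of the scale $X$.

\begin{lem}[{Cf.\ \cite{Pel,Vogt}}]\label{l:Pel}
We have $X\oplus X\simeq X$. If $Y\prec X$ and $X\prec Y$, then $Y\simeq X$.
\end{lem}

\begin{proof}
For a scale $Y$, let $\bs(Y)$ be the scale whose steps consist of the sequences $(y_l)$ in $Y^s_q$ with $\sup_l(1+l)^Np(y_l)<\infty$ for all $N$ and all continuous semi-norms $p$. This construction preserves isomorphisms and finite direct sums. A shift of the index $l$ gives $\bs(Y)\simeq Y\oplus\bs(Y)$. For elements $c_{lj}\in\bs$, we have
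\begin{align*}
\sup_l(1+l)^N\big\|(2^{js}|c_{lj}|_N)_j\big\|_{\ell^q}
&\le\Big\|\Big(2^{js}\sup_l(1+l)^N|c_{lj}|_N\Big)_j\Big\|_{\ell^q}\\
&\le2\sup_l(1+l)^{N+2}\big\|(2^{js}|c_{lj}|_N)_j\big\|_{\ell^q}\;,
\end{align*}
where the last step bounds the supremum by the sum over $l$. Thus $\bs(X)\simeq\ell(F)$, where $F\cong\bs$ is the space of rapidly decreasing double sequences. So $\bs(X)\simeq X$, and hence $X\oplus X\simeq X$.

Now write $X\simeq Y\oplus Y_1$ and $Y\simeq X\oplus Y_2$. Then
\begin{gather*}
X\simeq\bs(Y)\oplus\bs(Y_1)\simeq Y\oplus\bs(Y)\oplus\bs(Y_1)\simeq Y\oplus X\;,\\
Y\simeq X\oplus X\oplus Y_2\simeq X\oplus Y\;.\qedhere
\end{gather*}
\end{proof}

\section{Symbols}

\subsection{Functions on manifolds with cylindrical ends}\label{ss:cyl}

Let $W$ be the union of a compact manifold $W_0$, with nonempty boundary $Z$, and the cylinder $[1,\infty)_t\times Z$. Give it a metric that is a product on the cylinder, and put $W_j=[j,j+1]\times Z$ for $j\ge1$. Define a scale $\cA(W)$ by
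\[
\cA^s_q(W)=\big\{\,u\in C^\infty(W)\ \big|\ (2^{js}\|u\|_{H^k(W_j)})_j\in\ell^q\ \ \forall k\in\N_0\,\big\}\;.
\]
By the Sobolev embedding theorem, the norms of $C^k(W_j)$ define the same Fr\'echet spaces. For a single step, the next result is of the type proved in \cite{Vogt}.

\begin{prop}\label{p:cyl}
$\cA(W)\simeq X$. Moreover, for any nonempty open $Z_0\subset Z$, there are morphisms $a:X\to\cA(W)$ and $b:\cA(W)\to X$ with $ba=1$, such that the values of $a$ are supported in $(1,\infty)\times Z_0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:local} to $O=(1,2)\times Z_0$. For $c=(c_j)\in\ell(\bs)$ and $u\in\cA(W)$, put
\[
(ac)(t,z)=\sum_{j\ge0}(a_Oc_j)(t-j,z)\;,\qquad(bu)_j=b_O\big(u(\cdot+j,\cdot)|_O\big)\;.
\]
These morphisms have the stated properties, and so $X\prec\cA(W)$.

For the converse, take $\phi,\psi\in\Cc(-1,1)$ with $\sum_{j\in\Z}\phi(t-j)=1$ and $\psi=1$ on $\supp\phi$. Then $g=1-\sum_{j\ge0}\phi(t-j-2)$ belongs to $\Cc(W)$. Embed a relatively compact open neighborhood of $\supp g$ as an open subset of a closed manifold $W'$, and let $g_1$ be a cut-off function supported in it with $g_1g=g$. Regard $(-1,1)$ as a subset of $\R/2\Z$, and let $F=C^\infty((\R/2\Z)\times Z)$. The morphism
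\[
\cA(W)\to C^\infty(W')\oplus\ell(F)\;,\qquad u\mapsto\big(gu,(\phi(t)\,u(t+j+2,z))_j\big)\;,
\]
has the left inverse $(f,(f_j))\mapsto g_1f+\sum_j(\psi f_j)(t-j-2,z)$. Since $C^\infty(W')\cong F\cong\bs$, we get $\cA(W)\prec X\oplus X\simeq X$. Now apply Lemma~\ref{l:Pel}.
\end{proof}

\subsection{Symbols and their Fourier transforms}\label{ss:symbols}

Take $W=\R^n$, with $t=\log_2|\xi|$ and $Z$ the unit sphere. Thus $W_0=\{|\xi|\le2\}$ and $W_j=\{2^j\le|\xi|\le2^{j+1}\}$. Let $\Sigma$ be the scale with steps $\Sigma^s_q=\cA^{s+n/2}_q(\R^n)$; that is,
\[
\Sigma^s_q=\big\{\,v\in C^\infty(\R^n)\ \big|\ (2^{j(s+|\alpha|)}\|\partial^\alpha v\|_{L^2(W_j,d\xi)})_j\in\ell^q\ \ \forall\alpha\,\big\}\;.
\]
In particular, $\Sigma^{-m-n/2}_\infty$ is the usual symbol space $S^m(\R^n)$. By Proposition~\ref{p:cyl}, $\Sigma\simeq X$. The inclusion $\cS(\R^n)\subset\Sigma$ is a morphism.

Let $h\in C^\infty(\R^n)$ be real and homogeneous of degree one for $|\xi|\ge1$, with gradient $h'=(h_1,\dots,h_n)$. The map $\cF u=e^{ih}\hat u$ is an automorphism of $\cS(\R^n)$ and of $\cS'(\R^n)$. Let $\cT$ be the finite set of operators
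\[
x_k-h_k(D)\;,\qquad D_l\,(x_k-h_k(D))\qquad(1\le k,l\le n)\;,
\]
where $D=-i\partial_x$. Write $T_w$ for the product of the letters of a word $w$ in $\cT$, the empty word giving the identity.

Via $\cF$, the elements of $\cT$ become $i\partial_{\xi_k}$ and $i\xi_l\partial_{\xi_k}$. The products of these have the same linear span as the operators $\xi^\beta\partial_\xi^\alpha$ with $|\beta|\le|\alpha|$. Moreover the norm of $u$ in $B^s_{2,q}(\R^n)$ is the $\ell^q$ norm of $(2^{js}\|\hat u\|_{L^2(W_j,d\xi)})_j$. Hence, as Fr\'echet spaces,
\begin{equation}\label{e:model}
\cF^{-1}\Sigma^s_q=\{\,u\in\cS'(\R^n)\mid T_wu\in B^s_{2,q}(\R^n)\ \ \forall w\,\}\;.
\end{equation}

\begin{lem}\label{l:phase}
Let $G_1$ be the intersection of a closed cone with $\{|\xi|\ge1\}$, and let $\chi\in\Cc(\R^n)$ be equal to $1$ near the compact set $h'(G_1)$. Then $(1-\chi)\cF^{-1}$ maps the elements of $\Sigma^s_q$ supported in $G_1$ continuously to $\cS(\R^n)$.
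\end{lem}

\begin{proof}
Up to a constant factor, $\cF^{-1}v(x)$ is the oscillatory integral $\int e^{i(x\cdot\xi-h(\xi))}v(\xi)\,d\xi$. On $\supp(1-\chi)\times G_1$, we have $|x-h'(\xi)|\ge c(1+|x|)$ for some $c>0$. The exponential is fixed by $|x-h'|^{-2}(x-h')\cdot D_\xi$. Each integration by parts with this operator gains a factor $(1+|x|)^{-1}|\xi|^{-1}$, whereas each derivative in $x$ costs at most a factor $|\xi|$.
\end{proof}

\section{Conormal distributions}

\subsection{Iterated regularity under a family of operators}

Let $\cV\subset\Psi^1$ be a countable set such that $V^*-V\in\Psi^0$ for all $V\in\cV$. For a word $w$ in $\cV$, let $V_w$ be the corresponding product. Define a scale $I=I(M,\cV)$ by
\[
I^s_q=\{\,u\in C^{-\infty}(M)\mid V_wu\in B^s_{2,q}(M)\ \ \forall w\,\}\;,\qquad I^{(s)}=I^s_2\;,
\]
with the semi-norms given by the norms of the distributions $V_wu$. Each $I^s_q$ is a Fr\'echet space, being a closed subspace of a countable power of $B^s_{2,q}(M)$. There are continuous inclusions $C^\infty(M)\subset I^s_q\subset I\subset C^{-\infty}(M)$, and $\bigcap_sI^{(s)}=C^\infty(M)$.

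Let $L\subset M$ be a closed submanifold, and let $\Diff(M,L)$ be the algebra generated by $C^\infty(M)$ and the vector fields tangent to $L$. These fields form a finitely generated $C^\infty(M)$-module. If $\cV$ consists of the operators $-iY$, where $Y$ runs over real generators, then $I^{(s)}$ and $I$ are the spaces $I^{(s)}(M,L)$ and $I(M,L)$ of \cite[Section~4.2]{AKL}.

\begin{lem}\label{l:action}
\begin{enumerate}[\rm(i)]
\item Bounded subsets of $\Psi^t$ act equicontinuously from $I^s_q$ to $I^{s-t}_q$.
\item For $V\in\cV$, both $V$ and $V^*$ act continuously on every $I^s_q$.
\item $C^\infty(M)$ is dense in every $I^{(s)}$, and therefore in $I$.
\end{enumerate}
\end{lem}

\begin{proof}
For $V\in\Psi^1$, the map $A\mapsto[V,A]$ is a continuous endomorphism of $\Psi^t$. By induction, $V_wA=\sum_{w'}A_{w'}V_{w'}$, where $w'$ runs over the subwords of $w$, and each $A_{w'}\in\Psi^t$ is an iterated commutator of $A$ with elements of $\cV$. This gives~(i). Assertion~(ii) is clear for $V$, and follows from~(i) for $V^*$.

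For $A=S_\epsilon-1$, the operators $A_{w'}$ are uniformly bounded on $H^s(M)$ and tend to zero pointwise on $C^\infty(M)$. So they tend to zero pointwise on $H^s(M)$. Hence $S_\epsilon u\to u$ in $I^{(s)}$ for all $u\in I^{(s)}$.
\end{proof}

\begin{thm}\label{t:general}
$I(M,\cV)$ is an acyclic nuclear Montel space. In particular, it is complete, boundedly retractive and reflexive.
\end{thm}

\begin{proof}
Let $t<s$ and let $w$ be a word. For $u\in C^\infty(M)$,
\begin{equation}\label{e:interp}
\|V_wu\|_t^2=(V_w^*\Theta^{2t}V_wu,u)\le\|V_w^*\Theta^{2t}V_wu\|_{-s}\,\|u\|_s\;.
\end{equation}
By Lemma~\ref{l:action}, the first factor on the right is a continuous semi-norm on $I^{(2t-s)}$, and the inequality extends to all $u\in I^{(s)}$. Apply it to differences of elements of the $0$-neighborhood $\{\,u\in I^{(s)}\mid\|u\|_s\le1\,\}$. It shows that $I^{(s-\delta)}$ and $I^{(s-2\delta)}$ induce the same topology on this neighborhood, for every $\delta>0$. By iteration, all spaces $I^{(t)}$ with $t<s$ induce the same topology on it. So $I$ is acyclic and complete by~(F1).

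To prove nuclearity, let $p$ be a continuous semi-norm on $I$. For a finite set $\mathsf F$ of words, containing the empty one, let $\cH^s_{\mathsf F}$ be the completion of $I^{(s)}$ for the norm $(\sum_{w\in\mathsf F}\|V_wu\|_s^2)^{1/2}$. It is a closed subspace of $H^s(M)^{\mathsf F}$. For each $k\in\N_0$, choose $\mathsf F_k$ so that, on $I^{(-k-n-1)}$, the semi-norm $p$ is bounded by a multiple of the norm of $\cH^{-k-n-1}_{\mathsf F_k}$. The canonical map
\[
N_k:\cH^{-k}_{\mathsf F_k}\to\cH^{-k-n-1}_{\mathsf F_k}\to\widehat I_p
\]
is nuclear, because its first factor is (Section~\ref{ss:psdo}). Multiply the norm of $\cH^{-k}_{\mathsf F_k}$ by a constant so that $N_k$ has nuclear norm at most $2^{-k-1}$. Then $N=\sum_kN_k$ is a nuclear map, of norm at most one, on the Hilbert sum $\cH$ of these spaces.

Let $\cH_0\subset\cH$ be the closure of the kernel of the sum map $\bigoplus_kI^{(-k)}\to I$. Then $N$ vanishes on $\cH_0$, and there is an induced map $I\to\cH/\cH_0$ with dense range. The quotient norm defines a semi-norm $p_1\ge p$ on $I$. It is continuous, because it is continuous on each step. The canonical map $\widehat I_{p_1}=\cH/\cH_0\to\widehat I_p$ is identified with the restriction of $N$ to $\cH_0^\perp$, which is nuclear. So $I$ is nuclear.

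Finally, a complete barreled nuclear space is Montel.
\end{proof}

\subsection{Lagrangian distributions}

Let $\Lambda\subset T^*M\setminus0$ be a nonempty closed conic embedded Lagrangian submanifold. The smooth functions on $T^*M\setminus0$ that are homogeneous of degree one and vanish on $\Lambda$ form a module over those of degree zero. By a partition of unity on the cosphere bundle, this module has finitely many real generators. Let $\cV\subset\Psi^1_{\rm cl}$ be a finite set having such generators as principal symbols, and put $I(M,\Lambda)=I(M,\cV)$. Any element of $\Psi^1_{\rm cl}$ whose principal symbol vanishes on $\Lambda$ belongs to $\Psi^0+\sum_{V\in\cV}\Psi^0V$, and so it acts continuously on every $I^s_q$ by Lemma~\ref{l:action}. Hence the scale does not depend on the choice of $\cV$. H\"ormander's class of order $m$ \cite[Definition~25.1.1]{H4} is
\begin{equation}\label{e:order}
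I^m(M,\Lambda)=I^{-m-n/4}_\infty(M,\Lambda)\;.
\end{equation}

Suppose that $L$ has positive codimension, and take coordinates $(x',x'')$ with $L=\{x'=0\}$. The vector fields tangent to $L$ are locally generated by
\begin{equation}\label{e:fields}
x'_k\partial_{x'_l}\;,\qquad\partial_{x''_k}\;.
\end{equation}
Their symbols $x'_k\xi'_l$ and $\xi''_k$ generate the above module for $\Lambda=N^*L\setminus0$. So $I(M,L)=I(M,N^*L\setminus0)$ as scales. By \cite[Theorem~18.2.8]{H3}, the space \eqref{e:order} is then the space $I^m(M,L)$ defined with symbols in \cite[Section~4.3]{AKL}. The two Fr\'echet topologies agree by the closed graph theorem.

For the rest of this subsection, $I=I(M,\Lambda)$.

\begin{lem}\label{l:off}
If $P\in\Psi^0$ and $\WF(P)\cap\Lambda=\emptyset$, then $P:I\to C^\infty(M)$ is a morphism.
\end{lem}

\begin{proof}
The operator $P_0=\sum_{V\in\cV}V^*V$ acts continuously on every $I^s_q$, and it is elliptic of order two outside $\Lambda$. For each $k\ge1$, a microlocal parametrix gives $P=P_kP_0^k$ modulo a smoothing operator, with $P_k\in\Psi^{-2k}$. So $P:I^s_q\to B^{s+2k}_{2,q}(M)$ is continuous for all $k$.
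\end{proof}

By \cite[Theorem~21.2.16]{H3}, every point of $\Lambda$ has, in suitable coordinates on an arbitrarily small open set $U\subset M$, an open conic neighborhood $\Gamma=U\times G$ on which $\Lambda$ is given by $x=h'(\xi)$. Here $h$ is real, smooth and homogeneous of degree one. After shrinking $G$, we extend $h$ and modify it for $|\xi|<1$, so that Section~\ref{ss:symbols} applies.

Call $A\in\Psi^0_{\rm cl}$ \emph{admissible} for $\Gamma$ if its kernel has compact support in $U\times U$ and $\WF(A)\subset\Gamma$. Through the coordinates, $A$ may take its arguments, or its values, on $M$ or on $\R^n$. It is bounded between the corresponding spaces $B^s_{2,q}$. For $q=\infty$, the following lemma is essentially \cite[Proposition~25.1.3]{H4}.

\begin{lem}\label{l:transfer}
If $A$ is admissible, then $\cF A:I\to\Sigma$ and $A\cF^{-1}:\Sigma\to I$ are morphisms.
\end{lem}

\begin{proof}
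Let $T\in\cT$. The principal symbol of order one of $TA$ is supported in $\WF(A)$ and vanishes on $\Lambda$. So it equals that of $\sum_{V\in\cV}A_VV$ for some admissible operators $A_V$. Take $\chi\in\Cc(U)$ equal to $1$ near both projections of the supports of the kernels of $A$ and of every $A_V$. Then $A_0=\chi TA-\sum_VA_VV\chi$ is admissible, and
\[
TA=A_0+\sum_VA_VV+N\;,\qquad N=(1-\chi)TA-\sum_VA_VV(1-\chi)\;.
\]
The operator $N$ maps $C^{-\infty}(M)$ continuously to $\cS(\R^n)$. This follows from pseudolocality, and from the fact that, away from the origin, the Fourier transform of a symbol is smooth and rapidly decreasing with all its derivatives. By induction, for every word $w$ in $\cT$, there is a finite sum
\[
T_wA=\sum_{w'}A_{w'}V_{w'}+N_w\;,
\]
where every $A_{w'}$ is admissible and $N_w:C^{-\infty}(M)\to\cS(\R^n)$ is continuous. So $T_wA:I^s_q\to B^s_{2,q}(\R^n)$ is continuous, and \eqref{e:model} gives the first assertion.

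Now let $V\in\cV$. On $\Gamma$, the homogeneous functions of degree one that vanish on $\Lambda$ are generated by the symbols $\xi_l(x_k-h_k(\xi))$. So there are admissible operators $A_T$ ($T\in\cT$) such that $VA$ and $\sum_TA_TT$ have the same principal symbol of order one. With $\chi$ chosen as before, $A_0=\chi VA-\sum_TA_TT\chi$ is admissible, and
\[
VA=A_0+\sum_TA_TT+N\;,\qquad N=(1-\chi)VA-\sum_TA_TT(1-\chi)\;.
\]
For the same reasons as above, $N$ maps $\cS'(\R^n)$ continuously to $C^\infty(M)$. By induction, $V_wA=\sum_{w'}A_{w'}T_{w'}+N_w$, with $A_{w'}$ admissible and $N_w:\cS'(\R^n)\to C^\infty(M)$ continuous. The second assertion follows from \eqref{e:model}.
\end{proof}

\begin{prop}\label{p:IinX}
$I\prec X$.
\end{prop}

\begin{proof}
Cover $\Lambda$ by finitely many sets $\Gamma_1,\dots,\Gamma_r$ as above, with corresponding transforms $\cF_1,\dots,\cF_r$. A microlocal partition of unity gives operators $A_i$, admissible for $\Gamma_i$, with $\WF(1-\sum_iA_i)\cap\Lambda=\emptyset$. Take $C_i$ admissible for $\Gamma_i$ with $\WF(1-C_i)\cap\WF(A_i)=\emptyset$. Then $P=1-\sum_iC_iA_i$ satisfies $\WF(P)\cap\Lambda=\emptyset$. By Lemmas~\ref{l:off} and~\ref{l:transfer}, there are morphisms $I\to C^\infty(M)\oplus\Sigma^{\oplus r}\to I$ given by
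\[
u\mapsto\big(Pu,(\cF_iA_iu)_i\big)\;,\qquad(f,(v_i)_i)\mapsto f+\sum_iC_i\cF_i^{-1}v_i\;.
\]
Their composition is the identity. Since $C^\infty(M)\cong\bs\prec X$ and $\Sigma\simeq X$, we get $I\prec X^{\oplus(r+1)}\simeq X$.
\end{proof}

In the opposite direction, microlocalization produces a smooth error which need not be small. We store this error in an open set where all elements of $I$ are smooth. Let $\pi:T^*M\to M$ be the projection.

\begin{prop}\label{p:XinI}
Let $O_1\subset M$ be an open set that meets $\pi(\Lambda)$. There are a compact $Q\subset O_1$ and morphisms $\alpha:X\to I$ and $\beta:I\to X$ such that $\beta\alpha=1$, the values of $\alpha$ are supported in $Q$, and $\beta u=0$ whenever $u$ vanishes near $Q$.
\end{prop}

\begin{proof}
The set $\pi(\Lambda)$ is compact and has measure zero, because it is a smooth image of the compact $(n-1)$-manifold $\Lambda/\R^+$. So there is a nonempty open $O\subset O_1$ whose closure does not meet $\pi(\Lambda)$. Choose a point $(x_0,\xi_0)\in\Lambda$ over $O_1$, and a neighborhood $\Gamma=U\times G$ of it as above, with $U\subset O_1\setminus O$. Choose an admissible $A$ and an open conic neighborhood $U_0\times G_0\subset\Gamma$ of $(x_0,\xi_0)$ disjoint from $\WF(1-A)$.

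Let $G_1\subset G_0$ be the intersection of $\{|\xi|\ge1\}$ with a closed conic neighborhood of $\xi_0$, so small that $h'(G_1)\subset U_0$. Take $\chi\in\Cc(U_0)$ equal to $1$ near $h'(G_1)$. Take also $\psi\in S^0(\R^n)$ equal to $1$ on $G_1$, with conic support in $G_0$. By Proposition~\ref{p:cyl}, there are morphisms $a:X\to\Sigma$ and $b:\Sigma\to X$ with $ba=1$, such that the values of $a$ are supported in $G_1$. Then $\cF^{-1}a=\psi(D)\cF^{-1}a$, and so, on $\R^n$,
\[
\varrho:=(1-A^2)\cF^{-1}a=(1-A^2)\chi\psi(D)\cF^{-1}a+(1-A^2)(1-\chi)\cF^{-1}a\;.
\]
The operator $(1-A^2)\chi\psi(D)$ is smoothing, and its values are supported in a fixed compact set. Lemma~\ref{l:phase} applies to the last term. Hence $\varrho:X\to\cS(\R^n)$ is a morphism.

Identify $\cS(\R^n)$ with $\bs$. Lemma~\ref{l:local} gives morphisms $a_O:\cS(\R^n)\to I$ and $b_O:I\to\cS(\R^n)$ with $b_Oa_O=1$. For $b_O$, we use Lemma~\ref{l:off}, with $P$ the multiplication by a cut-off function supported in $O$. Since $O\cap U=\emptyset$, we have $Aa_O=0$ and $b_OA=0$. By Lemma~\ref{l:transfer},
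\[
\alpha=A\cF^{-1}a+a_O\varrho\;,\qquad\beta=b\cF(A+b_O)
\]
are morphisms. They have the stated support properties, and
\[
\beta\alpha=b\cF\big(A^2\cF^{-1}a+\varrho\big)=ba=1\;.\qedhere
\]
\end{proof}

\subsection{A description of $I(M,\Lambda)$ and $I(M,L)$}

For a vector bundle $E$ over $M$, the scale $I(M,\Lambda;E)$ is defined with local trivializations and a partition of unity.

\begin{thm}\label{t:main}
Let $M$ be a closed manifold of dimension $n\ge1$, let $\Lambda\subset T^*M\setminus0$ be a nonempty closed conic embedded Lagrangian submanifold, and let $E$ be a vector bundle of positive rank. There is an isomorphism of locally convex spaces
\[
\Phi:I(M,\Lambda;E)\to X
\]
which restricts to isomorphisms $I^s_q(M,\Lambda;E)\cong X^s_q$ for all $s\in\R$ and $1\le q\le\infty$. In particular, if $L\subset M$ is a nonempty closed submanifold of positive codimension, one map gives
\[
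I(M,L)\cong X\;,\qquad I^{(s)}(M,L)\cong X^s_2\;,\qquad I^m(M,L)\cong X^{-m-n/4}_\infty\qquad(s,m\in\R)\;.
\]
\end{thm}

\begin{proof}
The bundle $E$ is a direct summand of a trivial bundle, of some rank $l$. By Proposition~\ref{p:IinX},
\[
I(M,\Lambda;E)\prec I(M,\Lambda)^{\oplus l}\prec X^{\oplus l}\simeq X\;.
\]
Apply Proposition~\ref{p:XinI} to an open set $O_1$ over which $E$ is trivial. Using the first component of a trivialization, we get $X\prec I(M,\Lambda;E)$. Lemma~\ref{l:Pel} gives $I(M,\Lambda;E)\simeq X$. The last assertion follows from \eqref{e:order}.
\end{proof}

\begin{cor}\label{c:basis}
There is a sequence in $C^\infty(M)$ which is an unconditional Schauder basis of $C^\infty(M)$, of every $I^{(s)}(M,\Lambda)$ and of $I(M,\Lambda)$. Moreover $I^{(s)}(M,\Lambda)\cong H^\infty(\R)$, and $I^m(M,\Lambda)$ is isomorphic to the space of smooth functions on $\R$ that are bounded with all their derivatives.
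\end{cor}

\begin{proof}
The unit arrays $e_{jk}$ form an unconditional Schauder basis of every $X^s_2$, and therefore of their intersection and of their union. Take their preimages by $\Phi$. The two spaces of functions on $\R$ are $\cA^0_2(\R)$ and $\cA^0_\infty(\R)$, so Proposition~\ref{p:cyl} applies to them.
\end{proof}

Taking for $L$ the diagonal of $M^2$, we see that the locally convex space of all pseudodifferential operators on $M$, with its order filtration, does not depend on $M$ up to isomorphism.

\begin{cor}\label{c:OC}
$I(M,\Lambda)$ has no complemented subspace isomorphic to $\bs'$. So it is not isomorphic to $\mathcal O_C(\R)$.
\end{cor}

\begin{proof}
The space $X$ is the inductive limit of the Fr\'echet spaces $X^{s-}=\bigcap_{r<s}X^r_2$. These are nuclear by the Grothendieck--Pietsch criterion, since $\sum_{j,k}2^{-j\delta}(1+k)^{-2}<\infty$ for $\delta>0$. Write $\bs'=\bigcup_{m\ge0}\cG_m$, where $\cG_m$ has the norm $\|((1+k)^{-m}f_k)_k\|_{\ell^2}$.

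If $\bs'$ were complemented in $X$, then, using~(F3) twice, some inclusion $\cG_0\subset\cG_m$ would factor through some $X^{s-}$. It would then factor through products of arbitrarily many Hilbert--Schmidt operators, and so belong to every Schatten class. But its singular values are $(1+k)^{-m}$, a contradiction.

On the other hand, $\mathcal O_C(\R)$ is the LF-space of smooth functions whose derivatives are all $O((1+|x|)^m)$ for a common $m$. Take $\phi\in\Cc(-1,1)$ with $\phi(0)=1$. The map $\bs'\to\mathcal O_C(\R)$, $f\mapsto\sum_kf_k\,\phi(\cdot-k)$, has a continuous left inverse, given by evaluation at the nonnegative integers.
\end{proof}

\begin{rem}\label{r:sharp}
Theorem~\ref{t:main} does not extend to all families $\cV$. On the torus $\T^2$, take $\cV=\{D_1\}$. Averaging over the first variable projects $I(\T^2,\cV)$ onto $C^{-\infty}(\T)\cong\bs'$.
\end{rem}

\begin{rem}\label{r:AKL}
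In \cite{AKL}, acyclicity is deduced from Corollary~4.5 there, which says that $I^{m'}$ and $I^{m''}$ induce the same topology on the whole of $I^m$ for $m<m',m''$. That statement is too strong. For $s'<s$, the arrays $2^{-js}e_{j0}$ tend to zero in $X^{s'}_\infty$ but not in $X^s_\infty$, and their preimages by $\Phi$ are smooth. Only coincidence on a $0$-neighborhood is needed, and \eqref{e:interp} provides it for the Sobolev order filtration. So the conclusion \cite[Corollary~4.7]{AKL} is correct.
\end{rem}

\subsection{Extension to non-compact manifolds}

In this subsection, $M$ is any second countable manifold without boundary. As in \cite[Section~4.2.2]{AKL}, let $I_{\rm c}(M,L)$ be the inductive limit of the Fr\'echet spaces of conormal distributions with a given Sobolev order and support in a given compact set. Let $I(M,L)$ have the projective topology defined by the multiplication maps $f:I(M,L)\to I_{\rm c}(M,L)$, for $f\in\Cc(M)$.

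\begin{cor}\label{c:noncompact}
If $L\subset M$ is closed, non-compact and of positive codimension, then $I_{\rm c}(M,L)\cong X^{(\N)}$ and $I(M,L)\cong X^\N$, the countable direct sum and product.
\end{cor}

\begin{proof}
Take a locally finite cover by small relatively compact charts $U_i$, each adapted to $L$ or disjoint from it. Embed $U_i$ in $\T^n$ so that $L\cap U_i$ is the trace of a translated subtorus $L_i$ of positive codimension, which may miss $U_i$. Take a subordinate partition of unity $f_i\in\Cc(U_i)$, and $g_i\in\Cc(U_i)$ with $g_if_i=f_i$. The map $u\mapsto(f_iu)_i$ has the left inverse $(u_i)_i\mapsto\sum_ig_iu_i$. Since $I(\T^n,L_i)\cong X$, this makes $I_{\rm c}(M,L)$ a complemented subspace of $X^{(\N)}$, and $I(M,L)$ one of $X^\N$.

Conversely, apply Proposition~\ref{p:XinI} in each member of an infinite, locally finite family of disjoint adapted charts that meet $L$. This makes $X^{(\N)}$ a complemented subspace of $I_{\rm c}(M,L)$, and $X^\N$ one of $I(M,L)$. Now repeat the last paragraph of the proof of Lemma~\ref{l:Pel}, with $X^{(\N)}$ and $Y^{(\N)}$, or $X^\N$ and $Y^\N$, in place of $X$ and $\bs(Y)$.
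\end{proof}

\section{Dual-conormal distributions}

\subsection{The space $I'(M,\cV)$}

Let $M$ be closed again. Complex conjugation maps $I(M,\cV)$ onto $I(M,\overline{\cV})$, where $\overline Vu=\overline{V\bar u}$. Define $I'(M,\cV)$ as the dual of $I(M,\overline{\cV})$. By Lemma~\ref{l:action}~(iii), it is the space of distributions $u$ such that $\phi\mapsto(u,\phi)$ is continuous on $C^\infty(M)$ for the topology of $I(M,\cV)$. Since $I(M,L)$ is invariant under conjugation, this agrees with the definition of $I'(M,L)$ in \cite[Section~5.1]{AKL}.

\begin{thm}\label{t:dual}
$I'(M,\cV)$ is a complete, ultrabornological, nuclear Montel space.
\end{thm}

\begin{proof}
The family $\overline{\cV}$ satisfies the same hypothesis as $\cV$, so it suffices to consider the dual of $I=I(M,\cV)$. This dual is complete because $I$ is bornological. It is Montel by Theorem~\ref{t:general}, and ultrabornological by that theorem and~(F4).

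To prove nuclearity, let $B\subset I$ be bounded. By~(F1), it is bounded in some $I^{(s)}$. Enumerate the words as $w_0,w_1,\dots$, and choose $\epsilon_i>0$ so that $B$ lies in the unit ball $B_1$ of the Hilbert space
\[
\cG_1=\Big\{\,u\in I^{(s)}\ \Big|\ \sum_i\epsilon_i^2\|V_{w_i}u\|_s^2<\infty\,\Big\}\;.
\]
Define $\cG_2$ in the same way, using $2^{-i}\epsilon_i$ and $s-n-1$. Its unit ball $B_2$ contains $B_1$ and is bounded in $I$. These spaces embed isometrically as closed subspaces of $\ell^2(H^s)$ and $\ell^2(H^{s-n-1})$. Then the inclusion $\cG_1\subset\cG_2$ becomes a restriction of the nuclear operator $(f_i)\mapsto(2^{-i}f_i)$. So this inclusion and its transpose are nuclear.

The Banach spaces associated with the semi-norms $\sup_{B_2}|\cdot|$ and $\sup_{B_1}|\cdot|$ of the dual of $I$ are closed subspaces of $\cG_2'$ and $\cG_1'$. The canonical map between them is a restriction of that transpose, and so it is nuclear.
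\end{proof}

The conjugate of $I(M,\Lambda)$ is $I(M,-\Lambda)$. Transposing Theorem~\ref{t:main}, we get the following.

\begin{cor}\label{c:dual}
$I'(M,\Lambda)$, and in particular $I'(M,L)$, is isomorphic to
\[
X'=\Big\{\,c\ \Big|\ \forall m\ \exists N:\ \sup_{j,k}2^{jm}(1+k)^{-N}|c_{jk}|<\infty\,\Big\}\;.
\]
\end{cor}

\subsection{The intersection of $I$ and $I'$}

The next result is \cite[Theorem~8.11]{AKL} in the case of a hypersurface.

\begin{thm}\label{t:cap}
$I(M,\cV)\cap I'(M,\cV)=C^\infty(M)$.
\end{thm}

\begin{proof}
Smooth functions belong to both spaces, since $I\subset C^{-\infty}(M)$ continuously. Conversely, let $u\in I^{(s)}\cap I'$ and $t\in\R$. The operators $S_\epsilon^*\Theta^{2t}S_\epsilon$ are bounded in $\Psi^{2t}$. By Lemma~\ref{l:action}~(i), the smooth functions $\phi_\epsilon=S_\epsilon^*\Theta^{2t}S_\epsilon u$ form a bounded subset of $I$. Since $u\in I'$, the numbers $\|S_\epsilon u\|_t^2=(u,\phi_\epsilon)$ are bounded. As $S_\epsilon u\to u$ in $C^{-\infty}(M)$, it follows that $u\in H^t(M)$. This holds for all $t$.
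\end{proof}

\section{Conormal sequence}

From now on, $L\subset M$ is a nonempty closed submanifold of codimension $n'\ge1$, and $I=I(M,L)$. Identify a tubular neighborhood of $L$ with the open unit ball bundle of the normal bundle $NL$, for some Euclidean structure. We use the charts $(x',x'')\in U'\times U''$ given by orthonormal frames of $NL$, where $U'$ is the unit ball of $\R^{n'}$. Let $\rho$ be a positive smooth function on $M\setminus L$ equal to $|x'|$ for $|x'|\le1/2$.

\subsection{The space $J(M,L)$}

Let $J=\bigcup_mJ^m$ be the LF-space defined by
\[
J^m=\{\,u\in C^\infty(M\setminus L)\mid\Diff(M,L)\,u\subset\rho^mL^\infty\,\}\;.
\]
For $n'=1$, this is the space of \cite[Section~7.7]{AKL}.

\begin{prop}\label{p:J}
There is an isomorphism $J\cong X$ which restricts to isomorphisms $J^m\cong X^m_\infty$. In particular, $J$ is acyclic.
\end{prop}

\begin{proof}
With $t=-\log_2|x'|$, the manifold $W=M\setminus L$ has a cylindrical end, where $Z$ is the unit sphere bundle of $NL$. The fields \eqref{e:fields} are invariant under translations in $t$, and they span the tangent spaces of the cylinder. Functions that are smooth on $M$ remain bounded under all products of these fields. So $J^m=\cA^m_\infty(W)$, and Proposition~\ref{p:cyl} applies. Finally, $X\cong I$ is acyclic by Theorems~\ref{t:main} and~\ref{t:general}.
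\end{proof}

\subsection{Restriction and partial extension maps}

The extension maps below are given by the classical Taylor subtraction; cf.\ \cite[Section~3.2]{H1}.

\begin{prop}\label{p:RE}
Let $k\in\N_0$. Restriction to $M\setminus L$ defines a continuous map $R:I^{(-k)}\to J^{-k-n}$. Moreover there is a continuous linear map $E_k:J^{-k}\to I^{(-k-n)}$ with $RE_ku=u$ for all $u\in J^{-k}$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:off}, $R$ is continuous with values in $C^\infty(M\setminus L)$. In a chart, $\partial^\gamma x'^\beta$ belongs to $\Diff(M,L)$ if $|\gamma|\le|\beta|$. Let $u\in I^{(-k)}$, $P\in\Diff(M,L)$ and $|\beta|=k$. Then all derivatives of order at most $k$ of $x'^\beta Pu$ are locally in $H^{-k}$, and so $x'^\beta Pu$ is locally in $L^2$. Hence $\rho^kPu\in L^2(M\setminus L)$, and it depends continuously on $u$. On $W_j$, the volume of the cylinder is comparable to $2^{jn'}$ times that of $M$. So $R$ maps $I^{(-k)}$ continuously to $\cA_\infty^{-k-n'/2}(W)\subset J^{-k-n}$.

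By a partition of unity, it suffices to define $E_k$ for functions $u\in J^{-k}$ that vanish outside a fixed compact subset of a chart $U'\times U''$; the part of $u$ away from $L$ is just extended by zero. For $\phi\in C^\infty(\R^n)$, let $\tau\phi$ be its Taylor polynomial of degree less than $k$ in $x'$, at $x'=0$. Put
\[
\langle E_ku,\phi\rangle=\int u\,(\phi-\tau\phi)\,dx\;.
\]
This distribution is supported in a fixed compact subset of $U'\times U''$, and it equals $u$ outside $L$. Since $|\phi-\tau\phi|\le C|x'|^k\|\phi\|_{C^k}$, the Sobolev embedding theorem gives
\[
\|E_ku\|_{-k-n}\le C\sup\rho^k|u|\;.
\]

Let $Y$ be one of the fields \eqref{e:fields}. Its transpose $Y^t$ preserves the degree in $x'$, so it commutes with $\tau$. Therefore
\[
\langle YE_ku,\phi\rangle=\int u\,Y^t(\phi-\tau\phi)\,dx=\int(Yu)(\phi-\tau\phi)\,dx=\langle E_kYu,\phi\rangle\;.
\]
To justify the integration by parts, insert $1-\chi(x'/\epsilon)$, where $\chi\in\Cc(\R^{n'})$ equals $1$ near $0$. The function $u\,(\phi-\tau\phi)$ is bounded, and $Y(\chi(x'/\epsilon))$ is uniformly bounded with support shrinking to $L$. So the error tends to zero with $\epsilon$.

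Thus $E_k$ commutes with all products of the fields \eqref{e:fields}. By the above estimate, it is continuous with values in $I^{(-k-n)}$.
\end{proof}

\subsection{A description of $K(M,L)$}

Let $K\subset I$ be the kernel of $R$, with the subspace topology. It consists of the elements supported in $L$. Let $\cK_k$ be the space of distributions supported in $L$ which, in our charts, have the form
\begin{equation}\label{e:layers}
\sum_{|\alpha|\le k}\partial_{x'}^\alpha\delta(x')\otimes v_\alpha(x'')\;,
\end{equation}
with every $v_\alpha$ smooth. The changes of charts are linear in $x'$. So the coefficients with $|\alpha|=m$ define a section of a vector bundle $F_m$ of positive rank over $L$, and $\cK_k=\bigoplus_{m\le k}C^\infty(L;F_m)$ is a Fr\'echet space. For $n'=1$, compare the next result with \cite[Section~7.11]{AKL}.

\begin{prop}\label{p:K}
$K=\bigoplus_{m\ge0}C^\infty(L;F_m)$ as locally convex spaces. So $K\cong\bs^{(\N)}$ if $\dim L>0$, and $K\cong\C^{(\N)}$ if $\dim L=0$.
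\end{prop}

\begin{proof}
Put $K^{(s)}=K\cap I^{(s)}$. By Proposition~\ref{p:RE}, the spectra $(I^{(-k)}/K^{(-k)})$ and $(J^{-k})$ define the same LF-space, which is acyclic by Proposition~\ref{p:J}. By~(F2), $K$ is the inductive limit of the spaces $K^{(-k)}$.

The fields \eqref{e:fields} preserve the expressions \eqref{e:layers}, which are distributions of order at most $k$. So $\cK_k\subset K^{(-k-n)}$ continuously.

Conversely, any $u\in K^{(-k)}$ has order at most $k$. By \cite[Theorem~2.3.5]{H1}, it has the form \eqref{e:layers} with distributional coefficients. Each $v_\alpha$ is a constant multiple of the integral of $x'^\alpha u$ with respect to $x'$. Since every $\partial_{x''}^\gamma u$ is locally in $H^{-k}$, all derivatives of $v_\alpha$ have order at most $k$. So $v_\alpha$ is smooth. Hence $K^{(-k)}\subset\cK_k$, continuously by the closed graph theorem. It follows that $K$ is the inductive limit of the spaces $\cK_k$.
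\end{proof}

\subsection{Exactness and non-splitting}

\begin{thm}\label{t:seq}
In every codimension, the conormal sequence
\[
0\to K\xrightarrow{\iota}I\xrightarrow{R}J\to0
\]
is exact, and $I\cong J\cong X$. Every continuous linear map $I\to K$ takes values in some $\cK_k$. In particular, the sequence does not split.
\end{thm}

\begin{proof}
By Proposition~\ref{p:RE}, $R$ induces a continuous bijection $I/K\to J$. On each step $J^{-k}$, its inverse is induced by $E_k$. So the inverse is continuous, which proves exactness. The isomorphisms are given by Theorem~\ref{t:main} and Proposition~\ref{p:J}.

Let $P:I\to K$ be continuous and linear. By~(F3) and Proposition~\ref{p:K}, $P(I^{(0)})\subset\cK_k$ for some $k$. Since $I^{(0)}$ is dense in $I$ (Lemma~\ref{l:action}) and $\cK_k$ is closed in $K$, we get $P(I)\subset\cK_k\ne K$. Thus $\iota$ has no continuous linear left inverse. Equivalently, $R$ has no continuous linear right inverse.
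\end{proof}

So the maps $E_k$ cannot be replaced by a single continuous linear extension map. This is analogous to the absence of a continuous linear right inverse in Borel's theorem \cite{Mityagin}.

\section{Dual-conormal sequence}

Let $K'$ and $J'$ be the duals of $K$ and $J$.

\begin{thm}\label{t:dualseq}
In every codimension, the dual-conormal sequence
\[
0\to J'\xrightarrow{R^t}I'\xrightarrow{\iota^t}K'\to0
\]
is exact and does not split. Moreover $J'\cong I'\cong X'$, whereas $K'\cong(\bs')^\N$ if $\dim L>0$, and $K'\cong\C^\N$ if $\dim L=0$.
\end{thm}

\begin{proof}
The maps are continuous, and the sequence is algebraically exact by Theorem~\ref{t:seq} and the Hahn--Banach theorem. The isomorphisms follow from Theorem~\ref{t:seq} and Proposition~\ref{p:K}.

By Proposition~\ref{p:J} and~(F1), any bounded $B\subset J$ is bounded in some $J^{-k}$. So it is the image by $R$ of the bounded set $E_kB\subset I$. Hence $R^t$ is a topological embedding.

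Since $I$ is Montel, the polars $B^\circ$ of its absolutely convex compact subsets $B$ form a base of $0$-neighborhoods of $I'$. By the bipolar theorem, $(B\cap K)^\circ$ is contained in the weak-$*$ closure of $B^\circ+K^\perp$. This is also the strong closure, because $I$ is reflexive, and so it is contained in $2B^\circ+K^\perp$. By the Hahn--Banach theorem, $\iota^t(2B^\circ)$ therefore contains the polar of $B\cap K$ in $K'$. Thus $\iota^t$ is open.

Finally, $K$ is reflexive by Proposition~\ref{p:K}. So the transpose of a continuous linear right inverse of $\iota^t$ would be a continuous linear left inverse of $\iota$, which contradicts Theorem~\ref{t:seq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL}
J.A. \'Alvarez L\'opez, Y.A. Kordyukov, and E.~Leichtnam, \emph{Topology of the space of conormal distributions}, J. Pseudo-Differ. Oper. Appl. \textbf{15} (2024), article 47. Numbering refers to arXiv:2304.00798.

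\bibitem{AKL2}
\bysame, \emph{A trace formula for foliated flows}, arXiv:2402.06671, 2024.

\bibitem{Bargetz}
C.~Bargetz, \emph{A sequence space representation of L.~Schwartz' space $\mathcal O_C$}, Arch. Math. (Basel) \textbf{98} (2012), 317--326.

\bibitem{Dab}
Y.~Dabrowski, \emph{Functional properties of generalized H\"ormander spaces of distributions I: Duality theory, completions and bornologifications}, arXiv:1411.3012, 2014.

\bibitem{DB}
Y.~Dabrowski and C.~Brouder, \emph{Functional properties of H\"ormander's space of distributions having a specified wavefront set}, Comm. Math. Phys. \textbf{332} (2014), 1345--1380.

\bibitem{DN}
A.~Debrouwere and L.~Neyt, \emph{A Pe\l czy\'nski--Vogt decomposition result for (PLS)-spaces and sequence space representations}, arXiv:2511.23130, 2025.

\bibitem{DV}
A.~Debrouwere and J.~Vindas, \emph{Topological properties of convolutor spaces via the short-time Fourier transform}, arXiv:1801.09246, 2018.

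\bibitem{Groth}
A.~Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem{HMV}
A.~Hassell, R.~Melrose, and A.~Vasy, \emph{Spectral and scattering theory for symbolic potentials of order zero}, Adv. Math. \textbf{181} (2004), 1--87.

\bibitem{H1}
L.~H\"ormander, \emph{The analysis of linear partial differential operators. I}, Springer, Berlin, 1983.

\bibitem{H3}
\bysame, \emph{The analysis of linear partial differential operators. III}, Springer, Berlin, 1985.

\bibitem{H4}
\bysame, \emph{The analysis of linear partial differential operators. IV}, Springer, Berlin, 1985.

\bibitem{KO}
M.~Kunzinger and N.~Ortner, \emph{On the completeness of the space $\mathcal O_C$}, arXiv:2408.11944, 2024.

\bibitem{MV}
R.~Meise and D.~Vogt, \emph{Introduction to functional analysis}, Clarendon Press, Oxford, 1997.

\bibitem{Melrose}
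R.B. Melrose, \emph{Differential analysis on manifolds with corners}, unfinished book, 1996.

\bibitem{Mityagin}
B.S. Mityagin, \emph{Approximate dimension and bases in nuclear spaces}, Russian Math. Surveys \textbf{16} (1961), no.~4, 59--127.

\bibitem{Pel}
A.~Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{Schwartz}
L.~Schwartz, \emph{Th\'eorie des distributions \`a valeurs vectorielles. I}, Ann. Inst. Fourier (Grenoble) \textbf{7} (1957), 1--141.

\bibitem{Valdivia}
M.~Valdivia, \emph{Topics in locally convex spaces}, North-Holland, Amsterdam, 1982.

\bibitem{Vogt}
D.~Vogt, \emph{Sequence space representations of spaces of test functions and distributions}, Functional analysis, holomorphy, and approximation theory, Lecture Notes in Pure and Appl. Math., vol.~83, Dekker, New York, 1983, pp.~405--443.

\bibitem{Wen}
J.~Wengenroth, \emph{Derived functors in functional analysis}, Lecture Notes in Mathematics, vol.~1810, Springer, Berlin, 2003.

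\end{thebibliography}

\end{document}
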